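\documentclass[10pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate, lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Choquard equations beyond the groundstate range]{Nonlinear Choquard equations beyond the groundstate range: existence, singularities and failure of the Poho\v zaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
 -\Delta u+u=(I_\alpha\ast|u|^p)|u|^{p-2}u\quad\text{in $\R^N$},
\]
with $N\ge3$ and $I_\alpha$ the Riesz potential. Above the exponent $\frac{N+\alpha}{N-2}$, the Poho\v zaev identity rules out nontrivial regular solutions of finite energy. We prove that there are nevertheless infinitely many positive weak solutions in $W^{1,2}(\R^N)$ when $\alpha\le2$ and $p>3+\alpha$, and when $\alpha>2$ and $p>6$. For $N=3$ and $\alpha\le2$, which includes the Newtonian case, this gives the exact existence range in the energy space: $p>1+\frac\alpha3$ and $p\ne3+\alpha$.
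\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge3$, $\alpha\in(0,N)$ and $p\in(1,\infty)$. This paper is about the nonlinear Choquard equation
\begin{equation}\label{eqC}
 -\Delta u+u=(I_\alpha\ast|u|^p)|u|^{p-2}u\quad\text{in $\R^N$},
\end{equation}
in which
\[
 I_\alpha(X)=\frac{\Gamma(\frac{N-\alpha}2)}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha|X|^{N-\alpha}}.
\]
For $N=3$ and $\alpha=p=2$, it models polarons, one-component plasmas and self-gravitating matter; see the survey \cite{Guide}.

A \emph{weak solution} is a function $u\in W^{1,2}(\R^N)$ for which the right-hand side is locally integrable and \eqref{eqC} holds in the sense of distributions. The weak solutions in the \emph{energy space} $W^{1,2}(\R^N)\cap L^{\frac{2Np}{N+\alpha}}(\R^N)$ are the critical points of
\[
 E_{\alpha,p}(u)=\frac12\int_{\R^N}|\nabla u|^2+|u|^2-\frac1{2p}\int_{\R^N}(I_\alpha\ast|u|^p)|u|^p .
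\]

After the work of E.\,H.\,Lieb on the physical case \cite{Lieb}, V.\,Moroz and J.\,Van Schaftingen \cite[theorem 1]{MVS} obtained a positive groundstate whenever
\begin{equation}\label{eqRange}
 \frac{N-2}{N+\alpha}<\frac1p<\frac N{N+\alpha}.
\end{equation}
Inside this range the positive solutions in $W^{1,2}(\R^N)$ have now been classified. S.\,Fan, G.-D.\,Li and J.\,Zhang \cite{FLZ} and J.\,Xia, C.\,Zhang and X.\,Zhang \cite{XZZ} showed that they are radial about a point. Uniqueness up to translations is proved in \cite{FLZ} for $p\ge2$, and by S.\,Ma \cite{Ma} in the whole range.

The range \eqref{eqRange} is regarded as optimal because of the Poho\v zaev identity
\begin{equation}\label{eqPoh}
 \frac{N-2}2\int_{\R^N}|\nabla u|^2+\frac N2\int_{\R^N}|u|^2=\frac{N+\alpha}{2p}\int_{\R^N}(I_\alpha\ast|u|^p)|u|^p .
\end{equation}
It implies \cite[theorem 2]{MVS} that, when \eqref{eqRange} fails, a weak solution in the energy space vanishes provided that
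\begin{equation}\label{eqExtra}
 \nabla u\in W^{1,2}_{\mathrm{loc}}(\R^N)\cap L^{\frac{2Np}{N+\alpha}}_{\mathrm{loc}}(\R^N).
\end{equation}
At the two endpoints of \eqref{eqRange} this condition is automatic, since every weak solution then lies in $W^{2,s}_{\mathrm{loc}}(\R^N)$ for all $s<\infty$ \cite{MVS2}. As far as we know, no nontrivial solution in $W^{1,2}(\R^N)$ had been found outside \eqref{eqRange}, and one could expect \eqref{eqExtra} to be a technical assumption.

We show that the existence of positive solutions extends beyond \eqref{eqRange}, for every $N\ge3$ and every $\alpha$. Set
\[
 a=\begin{cases}\frac{\alpha+2}{2(p-1)}&\text{if $\alpha\le2$},\\[2pt] \frac1{p-2}&\text{if $\alpha>2$},\end{cases}
 \qquad\qquad
 \bar a=\min\Bigl\{\frac{\alpha+2}{2(p-1)},\frac2{p-2}\Bigr\}.
\]

\begin{theorem}\label{thmExistence}
Let $N\ge3$ and $\alpha\in(0,N)$. Assume that either $\alpha\le2$ and $p>3+\alpha$, or $\alpha>2$ and $p>6$. Then for every large integer $n$, equation \eqref{eqC} has a positive weak solution $u\in W^{1,2}(\R^N)$ with
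\[
 \int_{\R^N}(I_\alpha\ast u^p)u^p=\int_{\R^N}|\nabla u|^2+u^2<\infty .
\]
It decays exponentially at infinity and it is smooth outside a set $\Sigma$ made of $n$ disjoint spheres of dimension $N-3$ (that is, of $2n$ points if $N=3$). Near $\Sigma$, for some $C_n>0$,
\[
 C_n^{-1}\dist(\cdot,\Sigma)^{-a}\le u\le C_n\dist(\cdot,\Sigma)^{-\bar a}.
\]
If $N=3$, then $u$ belongs to the energy space.
\end{theorem}

These solutions are not radial, and different values of $n$ give solutions that are not related by an isometry. When $\alpha\le2$ one has $a=\bar a$, so the blow-up rate is exact. Since $p>\frac{N+\alpha}{N-2}$, they all violate \eqref{eqPoh}. The case $N=3$ shows that \eqref{eqExtra} cannot be dropped from \cite[theorem 2]{MVS}. The solutions are not groundstates, as the infimum of $E_{\alpha,p}$ on the Nehari set is $0$ for such $p$.

In dimension three and for $\alpha\le2$, theorem~\ref{thmExistence} covers all supercritical exponents, and we obtain the \emph{exact existence range}.

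\begin{theorem}\label{thmExact}
Let $N=3$, $\alpha\in(0,2]$ and $p\in(1,\infty)$. Equation \eqref{eqC} has a nontrivial weak solution in the energy space if and only if
\[
 p>1+\frac\alpha3\qquad\text{and}\qquad p\ne3+\alpha .
\]
In that case it has a positive one.
\end{theorem}

For the Newtonian potential in $\R^3$, the interval $(\frac53,5)$ given by \eqref{eqRange} thus becomes $(\frac53,5)\cup(5,\infty)$. We do not settle the supercritical exponents that theorem~\ref{thmExistence} leaves out. They form the bounded interval $(\frac{N+\alpha}{N-2},3+\alpha]$ if $\alpha\le2$ and $N\ge4$, and $(\frac{N+\alpha}{N-2},6]$ if $\alpha>2$.

\smallskip

To describe the proof, take $N=3$. We start from a profile that is periodic in one variable and decays in the two others, like those of E.\,N.\,Dancer for the local equation \cite{Dancer}. As the height of the profile tends to infinity, supercriticality bounds its period from above, and the recurrence of the plane bounds it from below. We bend the profile along a long circle, the number of periods being the large parameter, as in the work of J.\,Wei and S.\,Yan \cite{WeiYan}. Such a ring tends to shrink. We hold it in place by sources of radius $\rho$ located at its peaks. As $\rho\to0$ the sources disappear from the equation, but their contribution to \eqref{eqPoh} does not.

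The closest precedent that we know is due to Y.\,R\'eba\"\i\ \cite{Rebai}. She proved that $-\Delta u=\lambda(1+u)^q$, with $\frac{N+2}{N-2}<q<\frac{N+1}{N-3}$, has solutions in a ball with a singularity at a prescribed point near the centre. Solutions of $-\Delta u=u^q$ with prescribed singular sets and infinite energy were built by R.\,Mazzeo and F.\,Pacard \cite{MazzeoPacard}. Here we do not know whether the periodic profile is unique or nondegenerate. We therefore rely on Schauder's theorem and on estimates that are uniform in $\rho$.

\smallskip

Section~\ref{secCylinder} sets up a model problem on a three-dimensional cylinder. In section~\ref{secApprox} we solve a truncated equation with sources. Its solutions are estimated in section~\ref{secApriori}, and the truncations are removed in section~\ref{secRemove}. Both theorems are proved in section~\ref{secProofs}. Harnack inequalities and interior estimates \cite[chapters 8 and 9]{GT} are used throughout.

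\section{Reduction to a cylinder}\label{secCylinder}

\subsection{Notation}
Until the proof of theorem~\ref{thmExact}, the assumptions of theorem~\ref{thmExistence} are in force. With $\gamma=2-a(p-2)$, they give
\[
 p>3,\qquad 0<a\le\bar a<\tfrac12,\qquad \bar ap<3,\qquad \gamma>0,
\]
and $\gamma=ap-\alpha$ if $\alpha\le2$. The parameters are a large integer $n$ and
\[
 \Lambda=\log n,\qquad R\in[10,\sqrt n],\qquad \rho\in(0,1/n].
\]
The constants $c,C>0$, those in $O(\cdot)$, and the lower bound on $n$ depend only on $N$, $\alpha$ and $p$. The symbol $o(1)$ refers to $n\to\infty$, uniformly in everything else. We write $f\asymp g$ if $cg\le f\le Cg$. We also write
\[
 f\lesssim g\ \text{ if }\ f\le\Lambda^Cg,\qquad\qquad f\approx g\ \text{ if }\ f\lesssim g\lesssim f .
\]

Let $M=\R^2\times(\R/2\pi\Z)$, with points $x=(y,z)$, $|z|\le\pi$. We denote by $|x|$ the distance to the origin and set $B_r=\{|x|<r\}$ and $\Omega=\{|y|\le R\}$. Note that $|B_r|\asymp r^3/(1+r)$. Functions on $M$ are also viewed as periodic functions on $\R^3$, whose canonical basis is $e_1,e_2,e_3$. A nonnegative function is \emph{$z$-monotone} if it is even in $z$ and nonincreasing in $z\in[0,\pi]$. It is \emph{symmetric decreasing} if in addition it is radial and nonincreasing in $y$.

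We parametrize $\R^N=\mathbb C\times\R^{N-2}$ by
\[
 X=\bigl((n+y_1)e^{iz/n},(n+y_2)\omega\bigr),\qquad y_1,y_2\ge-n,\quad z\in\R/2\pi n\Z,\quad\omega\in\mathbb S^{N-3}.
\]
Then $dX=(1+y_1/n)(n+y_2)^{N-3}\,dy\,dz\,d\omega$, with the counting measure on $\mathbb S^0$, and
\begin{multline}\label{eqDist}
 |X-X'|^2=|y-y'|^2+(n+y_1)(n+y_1')|e^{i(z-z')/n}-1|^2\\+(n+y_2)(n+y_2')|\omega-\omega'|^2 .
\end{multline}
A function on $\R^N$ is \emph{invariant} if it is independent of $\omega$ and $2\pi$-periodic in $z$. We regard it as a function of $x$, and $\Omega$ also denotes the tube $\{|y|\le R\}\subset\R^N$. The set $\Sigma_n=\{x=0\}\subset\R^N$ consists of $n$ spheres of dimension $N-3$, and $\dist(X,\Sigma_n)\asymp|x|$ in $\Omega$.

\subsection{The kernels}
Convolution is written $\ast$ on $\R^N$ and $\star$ on $M$. For $\mu=\ell^{-2}>0$, let $\cG_\mu$ and $G_\mu$ be the Green functions of $-\Delta+\mu$ on $\R^N$ and on $M$. With $x_j=(y,z+2\pi j)\in\R^3$,
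\begin{equation}\label{eqGreen}
 G_\mu(x)=\sum_{j\in\Z}\frac{e^{-|x_j|/\ell}}{4\pi|x_j|}=\sum_{j\in\Z}\int_{\R^{N-3}}\cG_\mu(x_j,\xi)\,d\xi .
\end{equation}
Fix $\omega_0\in\mathbb S^{N-3}$. Viewing $I_\alpha$ as a function of the radius, we define on $M$
\begin{gather*}
 K(x)=n^{N-3}\sum_{j\in\Z/n\Z}\int_{\mathbb S^{N-3}}I_\alpha\bigl(D(x,j,\omega)\bigr)\,d\omega,\\
 D(x,j,\omega)^2=|y|^2+n^2|e^{i(z+2\pi j)/n}-1|^2+n^2|\omega-\omega_0|^2 .
\end{gather*}

\begin{lemma}\label{lemMonotone}
Convolution with $K$ or $G_\mu$ preserves $z$-monotone functions and symmetric decreasing functions. Convolution with $I_\alpha$ or $\cG_\mu$ preserves invariant $z$-monotone functions.
\end{lemma}

\begin{proof}
On the circle and on the plane, the convolution of two nonnegative nonincreasing functions of the distance to the origin is again such a function. It is thus enough to check that the kernels, summed over the periods, are $z$-monotone. They are positive mixtures of Gaussians, and the property is classical for the heat kernel of the circle. By \eqref{eqDist} it remains to consider $\sum_je^{t\xi_j}$, where $t>0$ and $\xi_j=\cos\frac{z+2\pi j}n$.

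For $z\in(0,\pi)$, the $\xi_j$ are the $n$ simple roots of $P_n(\xi)=\cos z$, where $P_n$ is the Chebyshev polynomial. The derivative of the sum is therefore $-\sin z\sum_jte^{t\xi_j}/P_n'(\xi_j)$. The last sum is $2^{1-n}$ times a divided difference of $\xi\mapsto te^{t\xi}$, so it is positive.
\end{proof}

\begin{lemma}\label{lemKernel}
Let $\kappa(r)=\int_r^{2n}t^{\alpha-4}(1+t)\,dt$. For $0<|x|\le n$ and $0<s\le r\le n$,
\begin{enumerate}[(i)]
\item $K(x)\asymp\kappa(|x|)$, $\kappa(r/2)\le C\kappa(r)$ and $|\nabla_yK(x)|\le CK(x)/|x|$;
\item $\int_{B_r}K\asymp|B_r|\kappa(r)\ge cr^\alpha$;
\item if $\alpha>2$, then $s\kappa(s)\le Cr\kappa(r)$;
\item if $\alpha\le2$, then $\kappa(r)\le C\Lambda r^{\alpha-3}(1+r)$, and there is a constant $c_\alpha>0$ such that $K(x)=(c_\alpha+o(1))|x|^{\alpha-3}$ for $|x|\le4\Lambda^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $D(x,j,\omega)\asymp\max\{|x|,D(0,j,\omega)\}$. For the measure $n^{N-3}\sum_jd\omega$, whose total mass is $Cn^{N-2}$, the set $\{D(0,\cdot)\le t\}$ has measure $\asymp t^{N-3}(1+t)$ when $t\le2n$. Fubini's theorem gives $K\asymp\kappa$. The gradient bound holds for each term of $K$.

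The rest of (i), and (ii), follow from $\kappa(r)\ge cr^{\alpha-3}(1+r)$ and Fubini's theorem. For (iii), note that $\kappa(s)-\kappa(r)\le r^{\alpha-2}(1+r)/s$. The first part of (iv) is an integration. For the second, the terms $j\ne0$ contribute $O(\Lambda)=o(|x|^{\alpha-3})$. After a dilation of the sphere by $n/|x|$, the term $j=0$ divided by $|x|^{\alpha-3}$ tends to $c_\alpha=\int_{\R^{N-3}}I_\alpha\bigl((1+|\xi|^2)^{1/2}\bigr)\,d\xi$.
\end{proof}

\begin{lemma}\label{lemCompare}
Assume that $R\lesssim1$ and $\ell\approx1$. If $f\ge0$ is invariant and vanishes outside $\Omega$, then in $\Omega$
\[
 I_\alpha\ast f=\bigl(1+O(n^{-3/4})\bigr)K\star f,\qquad \cG_\mu\ast f=\bigl(1+O(n^{-3/4})\bigr)G_\mu\star f .
\]
\end{lemma}

\begin{proof}
In $\Omega$, the distance \eqref{eqDist} and the volume element agree with $D$ and with $n^{N-3}dy\,dz\,d\omega$ up to factors $1+O(R/n)$. This is the first statement.

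For the second, we compare with the last expression in \eqref{eqGreen}. For $\omega$ near $\omega_0$, let $\xi$ be the projection of $n\omega$ on $\omega_0^\perp$. Where $|j|+|\xi|\le n^{1/20}$, distances and measures agree up to factors $1+O(n^{-9/10})$, and $|X|\,|\nabla\log\cG_\mu(X)|\le C(1+|X|/\ell)\le n^{1/10}$. The remaining parts of both kernels are at most $n^C\exp(-cn^{1/20}/\ell)$. This is negligible, since $G_\mu\ge e^{-3R/\ell}/(12\pi R)$ on $B_{3R}$.
\end{proof}

\section{Approximate solutions}\label{secApprox}

Theorem~\ref{thmExistence} will be obtained by letting $\rho\to0$ in the next statement.

\begin{proposition}\label{propApprox}
For every large $n$ there exist $R$ and $C_n$ with the following property. For every $\rho\in(0,1/n]$ there are $\mu,\tau\in[C_n^{-1},C_n]$ and a positive invariant $v\in W^{1,2}(\R^N)$ such that $f=-\Delta v+\mu v$ is a nonnegative function and
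\begin{gather*}
 f=\tau(I_\alpha\ast v^p)v^{p-1}\quad\text{where $|x|>\rho$},\\
 C_n^{-1}(|x|+\rho)^{-a}\le v\le C_n|x|^{-\bar a}\quad\text{and}\quad f\le C_n|x|^{-2-\bar a}\quad\text{in $\Omega$},\\
 v+f\le C_ne^{-|y|/C_n}\quad\text{in $\R^N\setminus\Omega$}.
\end{gather*}
\end{proposition}

We construct the candidate for $v$ in this section, and we complete the proof in section~\ref{secProofs}.

\subsection{A truncated problem}
For a positive function $u\in C(\Omega)$, set
\[
 \cN(u)=\one_\Omega\bigl(K\star(\one_\Omega u^p)\bigr)u^{p-1},\qquad \Pi u(y,z)=\min_{|y'|\le|y|}u(y',z).
\]
If $u$ is $z$-monotone, then $\Pi u$ is symmetric decreasing. The source is
\[
 \zeta(x)=\Lambda^{-1}\rho^{-2}\bigl(1-|x|^2/\rho^2\bigr)_+ .
\]
Let $\mathcal C$ be the set of pairs $(u,U)\in C(\Omega)\times C(\R^N)$ of $z$-monotone functions such that $U$ is invariant, $c_0\le u\le2\Pi u$ and $u(0)\le2$. The number $c_0>0$ is chosen below. This set is convex, and closed for locally uniform convergence.

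Given $(u,U)\in\mathcal C$, we define $\lambda>0$ and $\mu=\ell^{-2}>0$ by
\[
 \lambda K\star(\one_\Omega u^p)(0)=\rho^{-2},\qquad G_\mu\star\bigl(\lambda\cN(u)+\zeta\bigr)(0)=1 .
\]
The second equation has exactly one solution, because $G_\mu$ decreases from $+\infty$ to $0$ as $\mu$ runs through $(0,\infty)$. Since $u\le2\Pi u$, lemma~\ref{lemMonotone} gives $\lambda\cN(u)\le C\rho^{-2}$. Hence $\mu_0\le\mu\le\mu_1=C\rho^{-2}$, where $G_{\mu_0}\star\zeta(0)=1$. We take $c_0=\frac12\min_\Omega G_{\mu_1}\star\zeta$. With these values of $\lambda$ and $\mu$, let $Tv=G_\mu\star(\lambda\cN(v)+\zeta)$ and
\[
 w=Tu,\qquad W=T(\Pi u),\qquad L=\min\{\ell,R/2\},\qquad h=W(Le_1).
\]

The function $W$ is symmetric decreasing. We need to measure how strictly it decreases. Let $A\ge2$ be a constant, to be fixed in claim~\ref{claimDecay}. Put $t_1=\min\{\ell,\frac R{4A}\}$ and $t_3=\min\{\ell,\frac\pi{4A}\}$. For $i\in\{1,3\}$, let $H_i\subset\R^3$ be the closed ball of centre $2At_ie_i$ and radius $At_i$. Set
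\[
 \sigma=\min_{i\in\{1,3\}}\ \min_{x\in H_i}\frac{W(x-t_ie_i)-W(x)}{W(x)},\qquad \eta=\min\{n^{-1/4},\sigma^2\}.
\]
The strong maximum principle, applied to $-\partial_iG_\mu\star\zeta$, shows that $\sigma>0$.

Finally we define
\begin{align*}
 \tilde u&=u\ \text{ in $\Omega$},\qquad \tilde u=\min\{U,he^{-|y|/(2\ell)}\}\ \text{ in $\R^N\setminus\Omega$},\\
 U'&=\cG_\mu\ast\tilde f,\qquad\text{where }\tilde f=\lambda(I_\alpha\ast\tilde u^p)\tilde u^{p-1}+\zeta,\\
 \hat u&=\max\bigl\{(1-\eta^2)w,\min\{U',(1+\eta^2)w\}\bigr\}\ \text{ in $\Omega$},\\
 u'&=\min\{\hat u,(1+\eta)\Pi\hat u\}.
\end{align*}

\subsection{A fixed point}
Since $\Pi u'=\Pi\hat u$, lemma~\ref{lemMonotone} shows that $(u,U)\mapsto(u',U')$ maps $\mathcal C$ into itself. For fixed $n$, $R$ and $\rho$, the number $\lambda$ is bounded on $\mathcal C$, and $\tilde u$ is bounded by a fixed exponentially decaying function. The map is therefore continuous, by dominated convergence, and its values are uniformly bounded and uniformly Lipschitz. By the Schauder--Tychonoff theorem it has a fixed point $(u,U)$, which we keep from now on.

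From $\Pi u\le u\le(1+\eta)\Pi u$ we get $W\le w\le(1+C\eta)W$ on $M$. Hence $\hat u=(1+O(\eta))W$ in $\Omega$. As $\Pi$ preserves order and $\Pi W=W$, the same holds for $\Pi u=\Pi\hat u$, and thus for $u$. Setting
\[
 V=\lambda K\star(\one_\Omega W^p),\qquad Q=\one_\Omega VW^{p-2},\qquad F=\lambda\cN(\Pi u)+\zeta,
\]
we arrive at
\begin{equation}\label{eqW}
 -\Delta W+\mu W=F=\bigl(1+O(\eta)\bigr)QW+\zeta\quad\text{on $M$}.
\end{equation}
The functions $W$, $V$, $Q$ and $F$ are symmetric decreasing. Moreover $W\le1$, both $W(0)$ and $\rho^2Q(0)$ are $1+O(\eta)$, and $L\ge c\rho$.

\section{A priori estimates}\label{secApriori}

We abbreviate $W(re_1)$ to $W(r)$, and likewise for $V$ and $Q$. Let
\[
 \langle x\rangle=|x|+\rho,\qquad d(x)=\min\{\langle x\rangle,L\},\qquad q(r)=r^2Q(r),\qquad J(r)=\int_{B_r}\frac{W^2}{d^2}.
\]

\begin{proposition}\label{propApriori}
There are constants $A$ and $m$ such that, if $R=\Lambda^{m+2}$, then $\Lambda^{-m}\le\ell=L\le\Lambda^m$ and, for $\rho\le s\le r\le\ell$,
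\begin{equation}\label{eqApriori}
 q(r)\approx1,\qquad J(r)\lesssim rW(r)^2,\qquad r^aW(r)\lesssim s^aW(s).
\end{equation}
\end{proposition}

The proof is divided into four claims, in which $R\in[10,\sqrt n]$ is arbitrary.

\subsection{Upper bounds}

\begin{claim}\label{claimUpper}
One has $Q\le Cd^{-2}$, with $C$ independent of $A$.
\end{claim}

We select a point in the manner of \cite{PQS}. We also use the following consequence of lemma~\ref{lemKernel}\,(i) and (ii):
\begin{equation}\label{eqHarnackV}
 \text{if $W\asymp W(x_0)$ on $B_t(x_0)\subset\Omega$, then $V\asymp V(x_0)$ on $B_{t/2}(x_0)$.}
\end{equation}
Indeed, the contribution of $B_t(x_0)$ to $V(x)$ is $\asymp\lambda W(x_0)^p|B_t|\kappa(t)$, and $K(x-x')\asymp K(x_0-x')$ for $x'$ outside this ball.

\begin{proof}[Proof of claim~\ref{claimUpper}]
By monotonicity, $d^2Q$ attains its maximum at a point $x_0=(s_0,0,z_0)$ with $s_0,z_0\ge0$ and $|x_0|\le L$. Write $d_0=d(x_0)$ and $Q(x_0)=t^{-2}$, so that $t\ge\rho/2$. We may assume that $t\le d_0/100$. Then $|x_0|\ge d_0/2$, and on $B_{2t}(x_0)$ we have $\zeta=0$ and $Q+\mu\le5t^{-2}$. Harnack's inequality and \eqref{eqHarnackV} give $Q\ge ct^{-2}$ on $B_{t/2}(x_0)$. One of $s_0$ and $z_0$ is at least $d_0/4$, and $Q$ does not decrease when we reduce this coordinate. Hence $Q\ge ct^{-2}$ on a straight cylinder in $\R^3$ of radius $t/2$ and length $d_0/4$.

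Since $W>0$, equation \eqref{eqW} implies that
\[
 \int_{\R^3}Q\psi^2\le2\int_{\R^3}|\nabla\psi|^2+\mu\psi^2
\]
for every compactly supported Lipschitz function $\psi$. Let $s\in[0,d_0/4]$ be the axial variable of the cylinder and $r$ the distance to its axis. We choose
\[
 \psi=\sin\Bigl(\frac{4\pi s}{d_0}\Bigr)\min\Bigl\{1,\frac{\log_+(d_0/r)}{\log(d_0/t)}\Bigr\}.
\]
As $\mu\le d_0^{-2}$, we obtain $cd_0\le Cd_0/\log(d_0/t)$, that is, $t\ge cd_0$.
\end{proof}

We record some consequences. Since $|\Delta W|\le C\rho^{-2}$, we have $W\ge\frac12$ on $B_{c\rho}$. As $W$ is a supersolution of $-\Delta+\mu_1$, it follows that $W\ge c$ on $B_\rho$. Thus $|\Delta W|\le Cd^{-2}W$ on $M$, and Harnack's inequality and the gradient estimate yield
\begin{gather}
 F\le Cd^{-2}W,\qquad|F-QW|\le C\Lambda^{-1}d^{-2}W,\qquad|\nabla W|\le Cd^{-1}W,\label{eqGrad}\\
 |G_\mu\star f|+d\,|\nabla G_\mu\star f|\le C\varepsilon W\quad\text{whenever }|f|\le\varepsilon QW.\label{eqLinear}
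\end{gather}
Together with \eqref{eqHarnackV}, this shows that $W(x)\asymp W(d(x))$ for $|x|\le L$, that $W(r/2)\asymp W(r)$ for $r\le L$, and that $W(x)\le CW(r)$ for $r\le\min\{|x|,L\}$. The same holds for $V$. In particular, changing $r\le L$ by a factor $\approx1$ changes $W(r)$ and $V(r)$ by factors $\approx1$. We use these facts freely. By lemma~\ref{lemKernel}\,(ii),
\begin{equation}\label{eqSelf}
 c\lambda r^{\alpha+2}W(r)^{2p-2}\le q(r)\le C\qquad\text{for $r\le L$}.
\end{equation}

\begin{claim}\label{claimDecay}
If $A$ is a large enough constant, then $W(x)\le Che^{-|x|/(2\ell)}$ for $|x|\ge L$.
\end{claim}

\begin{proof}[Proof of claim~\ref{claimDecay}]
Let $i\in\{1,3\}$ and suppose that $t_i=\ell$. Then $L=\ell$, the ball $H_i$ lies in $\Omega$, and on it $\zeta=0$ and $W\le Ch$. The function $v=W(\cdot-\ell e_i)-W$ satisfies $v\ge\sqrt\eta\,W>0$ on $H_i$. By \eqref{eqW}, the monotonicity of $V$ and the convexity of $t\mapsto t^{p-1}$,
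\[
 -\Delta v+\mu v\ge(1-C\eta)(p-1)Qv-C\eta QW\ge2Qv\quad\text{in $H_i$}.
\]
Hence $2\int Q\psi^2\le\int|\nabla\psi|^2+\mu\psi^2$ for $\psi$ supported in $H_i$. As is usual for stable solutions \cite{Farina}, we take $\psi=W\phi$. Since
\[
 \int|\nabla\psi|^2+\mu\psi^2=\int FW\phi^2+W^2|\nabla\phi|^2\le\int\tfrac43Q\psi^2+W^2|\nabla\phi|^2,
\]
we get $\mu\int W^2\phi^2\le3\int W^2|\nabla\phi|^2$. We apply this to $\phi_0^2$ and then to $\phi_0$, where $\phi_0$ is a standard cut-off function for $H_i$. This gives $\int W^2\phi_0^4\le CA^{-4}\int_{H_i}W^2\le CA^{-1}\ell^3h^2$. By Harnack's inequality $W(2A\ell e_i)\le CA^{-1/2}h$, and therefore
\[
 Q(2A\ell e_i)\le CA^{-(p-2)/2}Q(\ell)\le\mu/4,
\]
provided that $A$ is large. We fix such an $A$.

It follows that $Q\le\mu/4$ wherever $|y|\ge4A\ell$ or $|z|\ge4A\ell$. (If $t_1<\ell$, the first region is outside $\Omega$; if $t_3<\ell$, the second one is empty.) In these regions $-\Delta W+\frac9{16}\mu W\le0$. We compare $W$ with $Che^{-3|y|/(4\ell)}$ in the first and with $Ch(e^{-3|z|/(4\ell)}+e^{-3(2\pi-|z|)/(4\ell)})$ in the second. The claim follows, because $\frac34\max\{|y|,|z|\}\ge\frac12|x|$.
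\end{proof}

When $\alpha\le2$, we set $Z=\lambda^{1/(2p-2)}\one_\Omega W$, so that $Q=(K\star Z^p)Z^{p-2}$. By \eqref{eqSelf} and claim~\ref{claimDecay}, $Z\le C\langle x\rangle^{-a}$. Since $\alpha<ap<3$, lemma~\ref{lemKernel}\,(iv) gives, for $r\le1$,
\begin{equation}\label{eqOuter}
 K\star(\one_{M\setminus B_r}Z^p)\le C\Lambda\int_0^\infty\frac{t^{\alpha-1}\,dt}{(t+r)^{ap}}=\frac{C\Lambda}{r^{\gamma}},\qquad (K\star Z^p)(re_1)\le\frac{C\Lambda}{r^{\gamma}}.
\end{equation}

\subsection{A local Poho\v zaev inequality}
The next step is where supercriticality is essential. Let $r_0=\min\{\ell,\Lambda^{-2}\}$.

\begin{claim}\label{claimPoh}
One has $\ell\gtrsim1$, and $J(r)\lesssim rW(r)^2$ for $\rho\le r\le r_0$.
\end{claim}

\begin{proof}[Proof of claim~\ref{claimPoh}]
Let $\rho\le r\le\Lambda^{-2}$, and let $\phi$ be a standard cut-off function equal to $1$ on $B_r$ and supported in $B_{2r}$. Set
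\[
 Y=x\cdot\nabla W+\tfrac12W,\qquad J_*=\int_{B_{2r}}\Bigl(\frac{\langle x\rangle}r\Bigr)^\gamma\frac{W^2}{d^2}.
\]
Then $J(2r)-J(r)\le J_*$, so that all the terms below which contain $\nabla\phi$ are $O(J_*)$. By \eqref{eqGrad}, $|Y|\le C\langle x\rangle W/d$. Moreover
\begin{equation}\label{eqY}
 \int_{B_{2r}}d^{-2}W|Y|\le CJ(2r).
\end{equation}
Indeed, $\langle x\rangle\le Cd$ on $B_L$. If $2r>L$, then $L=\ell$, and by claim~\ref{claimDecay} the rest of the integral is at most $C\ell h^2\le CJ(\ell)$.

We multiply \eqref{eqW} by $\phi Y$. In dimension three,
\[
 -Y\Delta W=\operatorname{div}\bigl(\tfrac12|\nabla W|^2x-Y\nabla W\bigr),\qquad WY=\operatorname{div}\bigl(\tfrac12W^2x\bigr)-W^2 .
\]
With \eqref{eqGrad} and \eqref{eqY}, we obtain
\begin{equation}\label{eqLocalPoh}
 \int\phi VW^{p-1}Y\le CJ_*+o(1)J(r).
\end{equation}

If $\alpha>2$, we integrate by parts and use $x\cdot\nabla V\le0$. The left-hand side of \eqref{eqLocalPoh} is then at least $(\frac12-\frac3p)\int\phi QW^2-CJ_*$.

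If $\alpha\le2$, lemma~\ref{lemKernel}\,(iv) allows us to write $V=(1+o(1))V_1+V_2$ on $B_{2r}$. Here $V_1$ is the convolution in $\R^3$ of $\lambda c_\alpha|x|^{\alpha-3}$ with $\phi W^p$, and $V_2=\lambda K\star((1-\phi)\one_\Omega W^p)$. By homogeneity, $\int V_1\,x\cdot\nabla(\phi W^p)=-\frac{3+\alpha}2\int V_1\phi W^p$, whence
\[
 \int\phi V_1W^{p-1}Y=\Bigl(\frac12-\frac{3+\alpha}{2p}\Bigr)\int\phi V_1W^p+O(J_*).
\]
By \eqref{eqOuter}, $V_2W^{p-2}\le C\Lambda r^{-\gamma}\langle x\rangle^{\gamma-2}$, and so $\int\phi V_2W^{p-1}(|Y|+W)\le C\Lambda J_*$. The term $o(1)V_1$ is controlled by \eqref{eqY}.

In both cases the assumption on $p$ leads to $\int\phi QW^2\le C\Lambda J_*+o(1)J(r)$. On the other hand, Hardy's inequality and \eqref{eqW} tested with $\phi^2W$ give
\[
 J(r)\le C\int|\nabla(\phi W)|^2+\mu\phi^2W^2\le C\int\phi QW^2+CJ_*+o(1)J(r).
\]
Thus $J(r)\le C\Lambda J_*$. Let $\theta=\Lambda^{-2/\gamma}$. The part of $J_*$ where $\langle x\rangle<\theta r$ is at most $\Lambda^{-2}J(r)$ and can be absorbed:
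\begin{equation}\label{eqAbsorbed}
 J(r)\le C\Lambda\int_{B_{2r}\cap\{\langle x\rangle\ge\theta r\}}\frac{W^2}{d^2}.
\end{equation}
Take $r=\Lambda^{-2}$. If we had $\ell\le\theta r/\Lambda$, the right-hand side would be $o(\ell h^2)$ by claim~\ref{claimDecay}, while the left-hand side is at least $c\ell h^2$. Hence $\ell\gtrsim1$. For $r\le r_0$, one has $d\approx r$ and $W\lesssim W(r)$ in the integral in \eqref{eqAbsorbed}, which proves the second assertion.
\end{proof}

\subsection{Lower bounds}
We first observe that, for $\rho\le s\le r\le L$ and $s\le1$,
\begin{equation}\label{eqTwoScales}
 \frac{r^aW(r)}{s^aW(s)}\le C\Lambda\,\frac{q(r)^{1/(2p-2)}}{q(s)^{1/(p-2)}}.
\end{equation}
If $\alpha\le2$, this follows from \eqref{eqSelf} and \eqref{eqOuter}, which read $q(r)\ge c(r^aZ(r))^{2p-2}$ and $q(s)\le C\Lambda(s^aZ(s))^{p-2}$. If $\alpha>2$, lemma~\ref{lemKernel}\,(iii) gives $K(se_1-x')\le C\frac rsK(re_1-x')$ for $x'\in\Omega\setminus B_{s/2}(se_1)$. By (ii) and (iii) of that lemma, the same inequality holds after integration over $B_{s/2}(se_1)$, where $W\asymp W(s)$. Hence $sV(s)\le CrV(r)$, and the left-hand side of \eqref{eqTwoScales} is at most $C(q(r)/q(s))^{1/(p-2)}$. Since $q\le C$, this is enough.

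\begin{claim}\label{claimLower}
One has $q(r)\gtrsim1$ for $\rho\le r\le r_0$.
\end{claim}

\begin{proof}[Proof of claim~\ref{claimLower}]
Let $W_0(t)\asymp W(t)$ be the mean of $W$ on $\partial B_t$, and let $\beta=-tW_0'/W_0\in[0,C]$. Averaging \eqref{eqW}, we find that
\[
 t\beta'\le\beta^2-\beta+C_1q(t)\qquad\text{on $[\rho,r_0]$}.
\]
Since $q(\rho)\ge c$, we can fix a constant $\varepsilon\in(0,q(\rho)]$ with $C_1\varepsilon\le a/8$. Assume that $q(r)<\varepsilon$, and let $s$ be the largest point of $[\rho,r]$ at which $q(s)=\varepsilon$.

If $\beta>\frac34$ on $[s,s')\subset[s,r]$, then $W(s')\le C(s/s')^{3/4}W(s)$. As $sW(s)^2\le CJ(s')\lesssim s'W(s')^2$ by claim~\ref{claimPoh}, this forces $s'\lesssim s$. Next, on $[s,r]$ we have $t\beta'\le-a/8$ whenever $a\le\beta\le\frac34$. So if $\beta(s')\le\frac34$, then $\beta\le a$ on $[e^{6/a}s',r]$. Altogether $r^aW(r)\gtrsim s^aW(s)$, and \eqref{eqTwoScales} gives $q(r)\gtrsim1$.
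\end{proof}

\begin{proof}[Proof of proposition~\ref{propApriori}]
Suppose that $L\ge1$. The terms $|j|\le L$ in \eqref{eqGreen} show that $G_\mu\ge c$ on $B_{2L}$. By claims~\ref{claimPoh} and \ref{claimLower},
\[
 W(L)\ge c\int_{B_{r_0}}QW\gtrsim W(r_0).
\]
Now \eqref{eqTwoScales} with $s=r_0$ and $r=L$ gives $L\lesssim1$. Thus in all cases $\Lambda^{-m}\le L\le\Lambda^m$, with $m$ independent of $R$. For $R=\Lambda^{m+2}$ this means that $L=\ell$. Since $r_0\approx\ell$, claims~\ref{claimPoh} and \ref{claimLower} and inequality \eqref{eqTwoScales} yield \eqref{eqApriori}.
\end{proof}

From now on $R=\Lambda^{m+2}$. In particular $R/\ell\ge\Lambda^2$, and $d\approx\langle x\rangle$ in $\Omega$.

\subsection{Decay and strict monotonicity}

\begin{lemma}\label{lemTail}
One has $\int_MF\approx h$ and $W\gtrsim he^{-|x|/\ell}$ in $\Omega$. In $\Omega\setminus B_\ell$,
\[
 W\lesssim he^{-|x|/\ell},\qquad F\lesssim he^{-(p-1)|x|/(2\ell)}.
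\]
Moreover, there exists $r_*\in[\ell,C\ell\log\Lambda]$ such that, in $\Omega$,
\begin{equation}\label{eqTail}
 G_\mu\star(\one_{\Omega\setminus B_{r_*}}QW)\le W/\Lambda,\qquad\lambda K\star(\one_{\Omega\setminus B_{r_*}}W^p)\le V/\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
The pointwise bound on $F$ comes from claim~\ref{claimDecay} and $V\le CV(\ell)$. By \eqref{eqApriori} and \eqref{eqGrad}, $h\lesssim\int_{B_\ell}F\le CJ(\ell)/h\lesssim h$. By \eqref{eqGreen}, $G_\mu(x)\approx e^{-|x|/\ell}/|x|$ on $B_{3R}$. Hence, for $r\ge\ell$,
\[
 G_\mu\star(\one_{\Omega\setminus B_r}F)\lesssim he^{-|x|/\ell}e^{-(p-3)r/(2\ell)}\quad\text{in $\Omega$}.
\]
The bounds on $W=G_\mu\star F$ and the first part of \eqref{eqTail} follow. For the second part, lemma~\ref{lemKernel} gives $\lambda K\star(\one_{\Omega\setminus B_r}W^p)\lesssim\lambda h^p\kappa(3R)e^{-pr/(2\ell)}$ and $V\gtrsim\lambda h^p\kappa(3R)$ in $\Omega$.
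\end{proof}

Let $M^+=\{y_1>0\}$, $\Omega^+=\Omega\cap M^+$ and $\bar x=(-y_1,y_2,z)$.

\begin{lemma}\label{lemStrict}
If $F_0$ is symmetric decreasing and $F/2\le F_0\le2F$, then
\begin{equation}\label{eqStrict}
 -\partial_1G_\mu\star F_0\gtrsim y_1d^{-2}W\quad\text{in $\Omega^+$}.
\end{equation}
Moreover $\sigma\gtrsim1$, so that $\eta=n^{-1/4}$.
\end{lemma}

\begin{proof}
Given $x\in\Omega^+$, let $r=\min\{\langle x\rangle,\Lambda^{-k}\ell\}$ and $r'=\Lambda^kr$. Outside $B_{r'}$ we have $F_0\le b:=CW(r)/r'^2$, while $F_0\gtrsim W(r)/r^2$ on $B_r$. We fix the constant $k$ so that $F_0\ge2b$ on $B_r$. Then $F_1=(F_0-b)_+$ vanishes outside $B_{r'}$ and $\int F_1\gtrsim rW(r)$. Both $F_1$ and $F_0-F_1$ are symmetric decreasing.

For $x'\in B_{r'}\cap M^+$, the identity $|x-\bar x'|^2-|x-x'|^2=4y_1y_1'$ and \eqref{eqGreen} give
\[
 G_\mu(x-x')-G_\mu(x-\bar x')\ge c\,y_1y_1'(|x|+r')^{-3}e^{-|x|/\ell}.
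\]
Integrating against the nonnegative measure $-\partial_1F_1$ on $M^+$, we get
\[
 -\partial_1G_\mu\star F_0(x)\ge c\,y_1(|x|+r')^{-3}e^{-|x|/\ell}\int_M F_1 .
\]
This is \eqref{eqStrict}, since $r\approx|x|+r'\approx d(x)$ and $W(r)e^{-|x|/\ell}\gtrsim W(x)$ by lemma~\ref{lemTail}.

With $F_0=F$, this bounds the quotient on $H_1$ in the definition of $\sigma$. We turn to $H_3$, noting that $t_3\approx1$. By \eqref{eqApriori} there is $r\approx1$, $r<t_3$, such that $W(y,t_3)\le\frac12W(y,r)$ for $|y|\le r$. The integral of $-\partial_3W$ over $\{|y|\le r,\ r\le z\le t_3\}$ is therefore $\gtrsim h$. This function is a nonnegative supersolution of $-\Delta+\mu$ in $\{0<z<\pi\}$. The weak Harnack inequality, along a chain of $O(\log\Lambda)$ balls of radius at most $\ell$, gives $-\partial_3W\gtrsim h\gtrsim W$ on $\{|y|\le At_3,\ t_3\le z\le3At_3\}$. Hence $\sigma\gtrsim1$.
\end{proof}

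\section{Removal of the truncations}\label{secRemove}

\begin{proposition}\label{propRemove}
One has $\tilde u=U$ in $\R^N$. Consequently,
\[
 -\Delta U+\mu U=\lambda(I_\alpha\ast U^p)U^{p-1}+\zeta\quad\text{in $\R^N$}.
\]
\end{proposition}

We need two facts: the curvature of the tube has little effect, and $w$ is much closer to being radial in $y$ than the truncation requires.

\subsection{Effect of the curvature}

\begin{lemma}\label{lemCurvature}
One has $\hat u=U$ in $\Omega$ and $\tilde u=U$ in $\R^N\setminus\Omega$. Moreover,
\begin{equation}\label{eqFar}
 \tilde f\le n^Che^{-(p-1)|y|/(2\ell)}\qquad\text{where $|y|\ge\ell$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=e^{-R/\ell}\le n^{-\Lambda}$. Since $K\gtrsim1$ on $B_{3R}$,
\begin{equation}\label{eqLambda}
 \lambda h^p\lesssim\lambda\int_\Omega W^p\,dx\lesssim\min_\Omega V\le V(\ell)\approx h^{2-p}.
\end{equation}
We split $I_\alpha$ at radius $1$ into an integrable part and a bounded part. This shows that $\R^N\setminus\Omega$ contributes at most $n^C\delta^{p/2}\lambda h^p$ to $\lambda I_\alpha\ast\tilde u^p$. By \eqref{eqLambda} and lemma~\ref{lemCompare},
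\[
 \tilde f=\bigl(1+O(n^{-3/4})\bigr)\bigl(\lambda\cN(u)+\zeta\bigr)\quad\text{in $\Omega$}.
\]
As $\tilde u\le Ch$ for $|y|\ge R-1$, the same splitting gives $\lambda I_\alpha\ast\tilde u^p\le n^Ch^{2-p}$ outside $\Omega$. With lemma~\ref{lemTail}, this proves \eqref{eqFar}.

The part of $\tilde f$ outside $\Omega$ thus contributes at most $n^Ch\delta^{(p-1)/2}$ to $U=\cG_\mu\ast\tilde f$. In $\Omega$ this is less than $w/n$, because $w\gtrsim h\delta^{1+\pi/R}$ and $p>3$. By lemma~\ref{lemCompare}, $U=(1+O(n^{-3/4}))w$ in $\Omega$. Since $\eta^2=n^{-1/2}$, we conclude that $\hat u=U$.

Finally, $\cG_\mu(X)e^{3|X|/(4\ell)}$ has integral $C\ell^2$ and is $\lesssim1$ for $|X|\ge1$. The function $|y|$ is $1$-Lipschitz on $\R^N$, and $\int_{\{|y|\le\ell\}}\tilde f\,dX\le n^Ch$. Together with \eqref{eqFar}, these facts give $U\le n^Che^{-3|y|/(4\ell)}\le he^{-|y|/(2\ell)}$ for $|y|\ge R$.
\end{proof}

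\subsection{Almost symmetry}

\begin{lemma}\label{lemSymmetry}
If $|y|=|y'|\le R$, then $|w(y,z)-w(y',z)|\lesssim\eta^2W(y,z)$.
\end{lemma}

The proof compares the odd part of $w$ with a derivative of the symmetric profile. It is a quantitative version of the Perron--Frobenius argument for the nonradial nondegeneracy of groundstates, see \cite{Lenzmann}. The point here is that the estimate does not deteriorate as $\rho\to0$.

\begin{proof}
The two points are exchanged by a reflection of the $y$-plane. Only rotation invariant properties of $u$ and $w$ are used below, so we may assume that this reflection is $x\mapsto\bar x$. Write $\bar w(x)=w(\bar x)$, and likewise $\bar u$. Set
\[
 v=|w-\bar w|,\qquad\varepsilon=\max_\Omega v/W\le C\eta .
\]
We have to show that $\varepsilon\lesssim\eta^2$, and we may assume that $\varepsilon\ge\Lambda\eta^2$.

\smallskip\noindent\emph{Step 1: a subsolution.}
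The derivative of $\lambda\cN$ at $W$ is
\[
 \cB\psi=(p-1)Q\psi+p\lambda\one_\Omega W^{p-1}K\star(\one_\Omega W^{p-1}\psi).
\]
On functions that are odd in $y_1$, it acts in $M^+$ as $\cB^+\psi=(p-1)Q\psi+\int_{M^+}\mathcal K(\cdot,x')\psi(x')\,dx'$, where
\[
 \mathcal K(x,x')=p\lambda(\one_\Omega W^{p-1})(x)\,(\one_\Omega W^{p-1})(x')\bigl(K(x-x')-K(x-\bar x')\bigr)
\]
is symmetric and nonnegative. One has $\cB^+W\le\cB W=(2p-1)QW$.

Since $u=(1+O(\eta))W$, Taylor's formula gives
\begin{equation}\label{eqOdd}
 (-\Delta+\mu)(w-\bar w)=\cB(u-\bar u)+O(\eta^2)QW .
\end{equation}
Recall that $u=\min\{\hat u,(1+\eta)\Pi\hat u\}$, where $\Pi\hat u$ is radial in $y$ and $|\hat u-w|\le\eta^2w$. Hence $|u-\bar u|\le v+C\eta^2W$. By Kato's inequality,
\begin{equation}\label{eqSub}
 -\Delta v+\mu v\le\cB^+v+C\eta^2QW\quad\text{in $M^+$}.
\end{equation}
By \eqref{eqOdd} and \eqref{eqLinear},
\begin{equation}\label{eqLip}
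 |\nabla v|\le C\varepsilon W/d\quad\text{on $M$},\qquad v\le C\varepsilon y_1W/d\quad\text{in $\Omega^+$}.
\end{equation}
Moreover, \eqref{eqOdd} and \eqref{eqTail} give $\varepsilon\le C(\sup_{B_{r_*}}v/W+\eta^2+\varepsilon/\Lambda)$. There is thus a point $x_0\in B_{r_*}\cap M^+$ with $v(x_0)\ge c\varepsilon W(x_0)$. We set $r=d(x_0)\in[\rho,\ell]$.

\smallskip\noindent\emph{Step 2: a supersolution.}
Let $\varphi=-\partial_1G_\mu\star(QW+\zeta)$, which is positive in $M^+$. By \eqref{eqLinear} and lemma~\ref{lemStrict},
\begin{equation}\label{eqPhi}
 |\varphi+\partial_1W|\le C\eta W/d,\qquad y_1d^{-2}W\lesssim\varphi\le CW/d\qquad\text{in $\Omega^+$}.
\end{equation}
When $QW=\lambda\cN(W)$ is differentiated, the derivatives of $\one_\Omega$ have the favourable sign in $M^+$. Therefore $-\Delta\varphi+\mu\varphi\ge\cB^+(-\partial_1W)+|\partial_1\zeta|$ there.

Next, $\cB^+(W/d)\lesssim QW/d$. Indeed, if $|x|\le\rho$ or $|x'|\ge|x|/4$, then $d(x')\ge d(x)/4$. Otherwise lemma~\ref{lemKernel}\,(i) gives
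\[
 K(x-x')-K(x-\bar x')\le C\frac{|x'|}{|x|}K(x-x')\lesssim\frac{d(x')}{d(x)}K(x-x').
\]
With \eqref{eqPhi}, it follows that
\begin{equation}\label{eqSuper}
 -\Delta\varphi+\mu\varphi\ge\cB^+\varphi+|\partial_1\zeta|-\Lambda^C\eta QW/d\quad\text{in $M^+$}.
\end{equation}

\smallskip\noindent\emph{Step 3: an energy estimate.}
Let $g=v/\varphi$ and $g_*=\min\{g,\varepsilon r\}$. By \eqref{eqLip} and \eqref{eqPhi},
\begin{equation}\label{eqg}
 g_*\lesssim\varepsilon\min\{d,r\}\quad\text{in $\Omega^+$}.
\end{equation}
The functions $\varphi g_*$ and $vg_*$ are Lipschitz functions of the pair $(v,\varphi)$, so they lie in $W^{1,2}_0(M^+)$. We test \eqref{eqSub} with the first and \eqref{eqSuper} with the second, and we subtract. The gradient terms give $(\varphi\nabla v-v\nabla\varphi)\cdot\nabla g_*=\varphi^2|\nabla g_*|^2$. The terms with $\cB^+$ give
\[
 -\frac12\iint\mathcal K(x,x')\varphi(x)\varphi(x')\bigl(g(x)-g(x')\bigr)\bigl(g_*(x)-g_*(x')\bigr)\,dx\,dx'\le0 .
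\]
Since $v\le C\eta W$ and $Q\le Cd^{-2}$, we are left with
\[
 \mathcal E:=\int_{M^+}\varphi^2|\nabla g_*|^2+|\partial_1\zeta|\varphi g_*^2\lesssim\eta^2\int_{\Omega^+}\frac{W^2g_*}{d^3}\lesssim\eta^2\varepsilon\Bigl(J(r)+r\int_{\Omega\setminus B_r}\frac{W^2}{d^3}\Bigr).
\]
By \eqref{eqApriori}, $J(r)\lesssim rW(r)^2$ and $W\lesssim(r/d)^aW(r)$ outside $B_r$. Hence
\begin{equation}\label{eqEnergy}
 \mathcal E\lesssim\eta^2\varepsilon\,rW(r)^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{eqLip}, $v\ge c\varepsilon W$ on a ball $S_0\subset\R^3$ of centre $x_0$ and radius $cr$. On this ball $y_1\ge cr$ and, by \eqref{eqPhi}, $g_*\ge c_1\varepsilon r$ for a constant $c_1>0$. Let $s=\max\{\rho,\Lambda^{-k}r\}$, and let $S_1$ be the ball of centre $\frac s2e_1$ and radius $\frac s4$. By \eqref{eqg}, we can fix the constant $k$ so that $g_*\le c_1\varepsilon r/2$ on $S_1$ whenever $s>\rho$.

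The convex hull $S$ of $S_0\cup S_1$ has diameter $\lesssim r$ and covers each point of $M$ at most $\Lambda^C$ times. On $S$ we have $y_1\approx d\approx r$. We also have $W\gtrsim W(r)$ there; when $r=\ell$, this uses lemma~\ref{lemTail} and $r_*\le C\ell\log\Lambda$. Thus $\varphi\gtrsim W(r)/r$ on $S$. If $m_i$ denotes the mean of $g_*$ on $S_i$, Poincar\'e's inequality gives
\[
 |m_0-m_1|^2\lesssim\frac1r\int_S|\nabla g_*|^2\lesssim\frac{r\mathcal E}{W(r)^2}.
\]
If $s>\rho$, then $m_1\le m_0/2$. If $s=\rho$, then $r\approx\rho$ and $|\partial_1\zeta|\gtrsim r^{-3}\ge r^{-3}W(r)$ on $S_1$, so the second term of $\mathcal E$ gives $m_1^2\lesssim r\mathcal E/W(r)^2$. In both cases $\varepsilon^2r^2\le Cm_0^2\lesssim r\mathcal E/W(r)^2$. By \eqref{eqEnergy}, $\varepsilon\lesssim\eta^2$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propRemove}]
By \eqref{eqLinear}, $|\nabla(w-W)|\le C\eta W/d$. With lemma~\ref{lemStrict}, we get for every unit vector $e\in\R^2$ and $0\le s\le R$,
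\[
 \partial_sw(se,z)\le\Bigl(C\eta-\frac s{\Lambda^Cd}\Bigr)\frac Wd .
\]
This derivative can be positive only on an interval $[0,s_0]$ with $s_0\lesssim\eta\,d(0,z)$. On that interval $d\asymp d(0,z)$ and $w\asymp W(0,z)$. Hence $w(se,z)\le(1+\Lambda^C\eta^2)w(s'e,z)$ for $s'\le s\le R$.

Combining this with lemma~\ref{lemSymmetry}, we obtain $w\le(1+\Lambda^C\eta^2)\Pi w$ in $\Omega$. Since $|\hat u-w|\le\eta^2w$ and $\Lambda^C\eta\to0$, it follows that $\hat u\le(1+\eta)\Pi\hat u$. Therefore $u=\hat u$, and lemma~\ref{lemCurvature} finishes the proof.
\end{proof}

\section{Existence and nonexistence}\label{secProofs}

\subsection{Proof of the existence}
We fix a large $n$. Constants may now depend on $n$, but not on $\rho$.

\begin{proof}[Proof of proposition~\ref{propApprox}]
Let $v=U/h$, $f=\tilde f/h$ and $\tau=\lambda h^{2p-2}$. The equation is given by proposition~\ref{propRemove}, the bounds on $\mu$ by proposition~\ref{propApriori}, and the bounds outside $\Omega$ by lemma~\ref{lemCurvature}. As $f$ is bounded and decays exponentially, $v\in W^{1,2}(\R^N)$.

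By \eqref{eqLambda}, $\tau\le C$ and $V(\ell)\asymp h^{2-p}$. Moreover,
\[
 V(\ell)\int_{B_\ell}W^p\le C\int_{B_\ell}QW^2\le CJ(\ell)\le Ch^2,
\]
so that $\int_\Omega W^p\le Ch^p$. Therefore $V(\ell)\le C\lambda(h^p+\int_\Omega W^p)\le C\lambda h^p$, which means that $\tau\ge c$.

In $\Omega$ we have $v\asymp W/h$, $d\asymp|x|+\rho$ and $f\le Cd^{-2}v$. The lower bound $v\ge cd^{-a}$ follows from \eqref{eqApriori} and lemma~\ref{lemTail}. From \eqref{eqSelf} and $\tau\ge c$ we get $v\le Cd^{-(\alpha+2)/(2p-2)}$. From claim~\ref{claimUpper} and $V\ge ch^{2-p}$ on $B_\ell$ we get $v\le Cd^{-2/(p-2)}$. Hence $v\le C|x|^{-\bar a}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmExistence}]
Let $v_\rho$, $f_\rho$, $\mu_\rho$ and $\tau_\rho$ be given by proposition~\ref{propApprox}. Since $\Sigma_n$ has codimension three and $2+2\bar a<3$,
\[
 \int_{\R^N}|\nabla v_\rho|^2+\mu_\rho v_\rho^2=\int_{\R^N}f_\rho v_\rho\le C .
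\]
Along a sequence $\rho\to0$, we have $\mu_\rho\to\mu>0$, $\tau_\rho\to\tau>0$, and $v_\rho\to v$ weakly in $W^{1,2}(\R^N)$ and almost everywhere. The limit decays exponentially and satisfies $c|x|^{-a}\le v\le C|x|^{-\bar a}$ in $\Omega$.

Because $\bar ap<3$, the functions $v_\rho^p$ have an integrable majorant that is locally bounded outside $\Sigma_n$. Thus $I_\alpha\ast v_\rho^p\to I_\alpha\ast v^p$ pointwise outside $\Sigma_n$. The functions $f_\rho$ also have an integrable majorant. They therefore converge in $L^1(\R^N)$, and
\[
 -\Delta v+\mu v=\tau(I_\alpha\ast v^p)v^{p-1}
\]
in the sense of distributions on the whole of $\R^N$. The right-hand side is a nonnegative function that belongs to the dual of $W^{1,2}(\R^N)$. By density and Fatou's lemma, the equation can be tested against every function in $W^{1,2}(\R^N)$, and in particular against $v$.

The function $v$ is positive, being the convolution of $\cG_\mu$ with a nontrivial nonnegative function. Outside $\Sigma_n$ the right-hand side is locally bounded and $I_\alpha\ast v^p$ is locally as regular as $v^p$, so $v$ is smooth there by Schauder estimates. The function
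\[
 u(X)=\bigl(\tau\mu^{-1-\alpha/2}\bigr)^{\frac1{2p-2}}\,v\bigl(X/\sqrt\mu\bigr)
\]
is the required solution, with $\Sigma=\sqrt\mu\,\Sigma_n$. Finally, if $N=3$, then $p>3+\alpha$, and so $2p\bar a\le\frac{p(\alpha+2)}{p-1}<3+\alpha$. This shows that $u\in L^{\frac{6p}{3+\alpha}}(\R^3)$.
\end{proof}

\subsection{The exact range in dimension three}

\begin{proof}[Proof of theorem~\ref{thmExact}]
A positive solution in the energy space is given by \cite[theorems 1 and 3]{MVS} if $1+\frac\alpha3<p<3+\alpha$, and by theorem~\ref{thmExistence} if $p>3+\alpha$.

For the other exponents, let $u$ be a weak solution in the energy space. By \cite[theorem 2]{MVS}, it suffices to verify \eqref{eqExtra}. If $p=3+\alpha$, this is the regularity result of \cite{MVS2} recalled in the introduction. If $p\le1+\frac\alpha3$, then $p<2$ and $|u|^p\in L^{\frac6{3+\alpha}}(\R^3)\cap L^{\frac6p}(\R^3)$. Splitting $I_\alpha$ at radius $1$, we see that $I_\alpha\ast|u|^p\in L^3_{\mathrm{loc}}(\R^3)$. As $|u|^{p-1}\in L^6_{\mathrm{loc}}(\R^3)$, the right-hand side of \eqref{eqC} is locally square integrable, and so $u\in W^{2,2}_{\mathrm{loc}}(\R^3)$. Since $\frac{6p}{3+\alpha}\le2$, condition \eqref{eqExtra} holds.
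\end{proof}

\end{document}
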